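\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem{corollary}[theorem]{\scshape Corollary}
\newcommand{\M}{\operatorname{M}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Cat}{\mathrm{Cat}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Off-diagonally symmetric domino tilings]{Log-concavity and asymptotics of off-diagonally symmetric domino tilings of the Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved that the number of off-diagonally symmetric domino tilings of an odd-order Aztec diamond with one boundary defect is a symmetric function of the position of the defect, and conjectured that it is log-concave. We show that the generating polynomials of these numbers satisfy a three-term recurrence, locate their zeros, and deduce strict log-concavity in every odd order at least five.

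The proof reduces Lee's Pfaffians to orthogonal polynomials for an explicit weight. The reduction also gives Hankel determinants for all diagonally symmetric tilings, counted by their nonzero diagonal cells. From these we obtain Lee's conjectured factorization of the number of off-diagonally symmetric tilings, and his conjectured growth rate in a sharp form that includes the constant factor.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The \emph{Aztec diamond} $AD(N)$ consists of the unit lattice squares contained in $\{|x|+|y|\le N+1\}$. Elkies, Kuperberg, Larsen and Propp \cite{ELKP} showed that it has $\M(AD(N))=2^{N(N+1)/2}$ domino tilings. Color the squares like a checkerboard, with those on the northeastern side black. A \emph{cell} is a $2\times2$ block whose southwestern and northeastern squares are black. Its \emph{value} in a tiling is the number of dominoes inside it, minus one. These values form an alternating sign matrix (ASM) \cite{Ciucu96}.

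A tiling is \emph{diagonally symmetric} if it is invariant under reflection in the vertical axis. It is \emph{off-diagonally symmetric} if, in addition, the $N$ cells on that axis have value $0$. Lee \cite{Lee23,Lee24} introduced the latter class as an analogue of Kuperberg's off-diagonally symmetric ASMs \cite{Kup02}, enumerated it by Pfaffians, and made three conjectures: on log-concavity, on a factorization, and on the growth rate. We prove all three.

\subsection{Tilings with one boundary defect}

Let $O(2n)$ be the set of off-diagonally symmetric tilings of $AD(2n)$, with $|O(0)|=1$. Let $O(2n+1;k)$ be the set of such tilings of $AD(2n+1)$ after the $k$th square from the bottom of the southwestern side and its mirror image are removed. Put
\[
P_n(t)=\sum_{k=1}^{2n+1}|O(2n+1;k)|\,t^{k-1}.
\]
The main theorem of \cite{Lee24} says that $P_n$ is palindromic. This is a weighted case of a conjecture of Behrend, Fischer and Koutschan \cite{BFK} on off-diagonally symmetric ASMs, which Kumari \cite{Kum} has since proved in full. These symmetry results do not compare positions that are not mirror images. Our first result does, and it confirms \cite[Conjecture 5.1]{Lee24}.

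\begin{theorem}\label{thm.shape}
Every zero $t$ of $P_n$ is non-real and satisfies $\Re t<0$ and $|t-t^{-1}|<2$. For $n\ge2$ and $2\le k\le 2n$,
\[
|O(2n+1;k)|^2>|O(2n+1;k-1)|\cdot|O(2n+1;k+1)|.
\]
In particular, these numbers increase strictly up to $k=n+1$ and decrease strictly afterwards.
\end{theorem}

For $n=1$ the sequence is $(2,2,2)$, so the hypothesis $n\ge2$ is needed for strictness. The theorem rests on the following recurrence, which determines all the numbers and makes Lee's symmetry evident.

\begin{theorem}\label{thm.rec}
Define $p_0=1$, $p_1=1+t+t^2$ and, for $n\ge1$,
\begin{equation}\label{eq.rec}
(1-t)^2p_{n+1}(t)=(1+t^2)^2p_n(t)-\frac{p_n(1)}{p_{n-1}(1)}\,t^2(1+t)^2p_{n-1}(t).
\end{equation}
Then $P_n(t)=|O(2n)|\,p_n(t)$ and $|O(2n+2)|=2\,|O(2n)|\,p_n(1)$ for all $n\ge0$.
\end{theorem}

For example, $P_2$ and $P_3$ have coefficients $12\cdot(1,3,5,3,1)$ and $104\cdot(3,15,35,43,35,15,3)$.

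\subsection{Tilings with nonzero diagonal cells}

Let $D^{\pm}(2n+1;k)$ be the set of diagonally symmetric tilings of $AD(2n+1)$ in which the $k$th diagonal cell from the bottom is the only nonzero one. The union $D(2n+1)$ of these sets consists of the \emph{nearly off-diagonally symmetric} tilings of \cite{Lee24}. Let $\pi_n$ be the monic orthogonal polynomials for the even probability density
\begin{equation}\label{eq.w}
w(\lambda)=\frac1{4\pi}\Bigl(\sqrt{16-\lambda^2}-\sqrt{|\lambda|(4-|\lambda|)}\Bigr),\qquad -4\le\lambda\le4 .
\end{equation}

\begin{theorem}\label{thm.near}
For $n\ge0$,
\[
\sum_{k=1}^{2n+1}|D^{\pm}(2n+1;k)|\,z^{k-1}=2\,|O(2n)|\,z^n\pi_n(z+2+z^{-1}).
\]
\end{theorem}

More generally, let $Z_N(s)$ be the sum, over all diagonally symmetric tilings of $AD(N)$, of $s$ raised to the number of nonzero diagonal cells. No closed formula is known for the total numbers $Z_N(1)=2,6,24,132,1048,11960,190912,\dots$, considered by Ciucu \cite[Section 7]{Ciucu97}. Pfaffian formulas are available from \cite{Lee23} and, in terms of weighted ASMs, from \cite{BFK}. Paul and Saikia \cite{PS} give an inductive sum formula. We obtain Hankel determinants. With $\Cat_j$ the Catalan numbers, the moments of $w$ are $\nu_{2j+1}=0$ and
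\[
\nu_{2j}=2^{2j+1}\Cat_j-\Cat_{2j+1}=1,\ 3,\ 22,\ 211,\ 2306,\dots.
\]

\begin{theorem}\label{thm.hankel}
Let $m_k=\nu_k+s^2\binom{2k+2}{k+1}$. Then
\[
Z_{2n}(s)=2^n\det[m_{i+j}]_{0\le i,j<n},\qquad
Z_{2n+1}(s)=2^{n+1}s\,\det[4m_{i+j}-m_{i+j+1}]_{0\le i,j<n}.
\]
\end{theorem}

Part (1) of the next corollary is the conjecture in \cite[Section 1.3]{Lee23}.

\begin{corollary}\label{cor.factor}
\textup{(1)} We have $|O(2n)|=2^no_{n-1}o_n$ for $n\ge1$, where $o_n=1,1,3,13,149,2661,\dots$ are the integers
\[
o_{2r}=\det[\nu_{2i+2j+2}]_{0\le i,j<r},\qquad o_{2r+1}=\det[\nu_{2i+2j}]_{0\le i,j\le r}.
\]
\textup{(2)} As polynomials in $s^2$, both $Z_{2n}(s)$ and $Z_{2n+1}(s)/s$ have only negative real zeros.
\end{corollary}

\subsection{Asymptotic behavior}

Lee \cite[Conjecture 5.2]{Lee24} conjectured that $|O(N)|^{2/N^2}$ for even $N$, and $|D(N)|^{2/N^2}$ for odd $N$, tend to $\sqrt2$. Leading-order results of this kind for symmetry classes of ASMs appear in \cite{BFK}. We determine both numbers up to a factor $1+o(1)$. Let $K=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$ be Catalan's constant.

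\begin{theorem}\label{thm.asym}
Let $C=2^{3/8}\exp\bigl(-7\zeta(3)/(16\pi^2)\bigr)=1.2295\ldots$. As $N\to\infty$,
\begin{align*}
|O(N)|&\sim C\,e^{-KN/\pi}\sqrt{\M(AD(N))}&&(N\text{ even}),\\
|D(N)|&\sim C\sqrt{\tfrac{1+\sqrt2}{2}}\;N\,e^{-KN/\pi}\sqrt{\M(AD(N))}&&(N\text{ odd}).
\end{align*}
For fixed $s>0$ we have $Z_N(s)\sim C_{N\bmod 2}(s)\,\gamma(s)^N\sqrt{\M(AD(N))}$, where $C_0(s),C_1(s)>0$ and $\gamma(s)$ is the explicit quantity \eqref{eq.gamma}.
\end{theorem}

Hankel determinants were used to count unrestricted tilings by Brualdi and Kirkland \cite{BK} and by Eu and Fu \cite{EF}. Colomo and Pronko \cite{CP} used orthogonal polynomials for boundary refinements of ASMs. Our passage from Pfaffians to determinants is a form of a lemma of Gordon \cite{Gordon}.

Section~\ref{sec.pre} collects the facts we need about lattice paths and orthogonal polynomials. Section~\ref{sec.op} proves the exact formulas, Section~\ref{sec.zeros} proves Theorem~\ref{thm.shape}, and Section~\ref{sec.asym} proves Theorem~\ref{thm.asym}. Two open problems are stated in Section~\ref{sec.open}.

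\section{Preliminaries}\label{sec.pre}

\subsection{Non-intersecting paths and Pfaffians}

We write $X_I$ for the principal submatrix of $X$ indexed by $I$, and $[N]=\{1,\dots,N\}$. The Delannoy numbers are given by $\sum_pd_{p,q}x^p=(1+x)^q/(1-x)^{q+1}$. Let $G=[g_{i,k}]_{i,k\ge1}$ with $g_{i,k}=d_{i-k,k-1}$. This matrix is lower unitriangular, and
\begin{equation}\label{eq.G}
\sum_{i\ge1}g_{i,k}x^{i-1}=\frac{\phi(x)^{k-1}}{1-x},\qquad\text{where }\phi(x)=\frac{x(1+x)}{1-x}.
\end{equation}
We use the following results of Lee; see \cite[Theorems 2 and 4, Lemma 7]{Lee23} and \cite[Theorems 1.1 and 1.5, Section 2, and (4.2)]{Lee24}.

\begin{theorem}[Lee]\label{thm.lee}
\textup{(1)} Diagonally symmetric tilings of $AD(N)$ correspond bijectively to families of non-intersecting paths, in an acyclic graph, from vertices $u_1,\dots,u_N$ to $N$ of the vertices $v_1,\dots,v_{2N}$. The two sets of vertices are compatible. The $k$th diagonal cell is nonzero if and only if exactly one of $v_{2k-1},v_{2k}$ is an endpoint. The numbers $L_{i,\ell}$ of paths from $u_i$ to $v_\ell$ satisfy $L_{i,2k-1}+L_{i,2k}=2g_{i,k}$.

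\textup{(2)} The skew-symmetric matrix $A$ with entries $a_{i,j}=\sum_k(L_{i,2k-1}L_{j,2k}-L_{i,2k}L_{j,2k-1})$ satisfies, for $1\le i<j$ and with $a_{0,j}=0$,
\[
a_{i,j}-a_{i-1,j}-a_{i,j-1}-a_{i-1,j-1}=2(-1)^{i-1}\delta_{j,i+1}.
\]
Moreover $|O(2n)|=\pf A_{[2n]}$ and $|O(2n+1;k)|=\pf A_{[2n+1]\setminus\{k\}}$.

\textup{(3)} $|D^{\pm}(2n+1;k)|=2\sum_{\ell=1}^{2n+1}(-1)^{\ell-1}g_{\ell,k}\,|O(2n+1;\ell)|$.
\end{theorem}

The recurrence in (2) is equivalent to
\begin{equation}\label{eq.A}
\sum_{i,j\ge1}a_{i,j}x^{i-1}y^{j-1}=\frac{2(y-x)}{(1+xy)(1-x-y-xy)}
=\frac{2(y-x)}{(1-x)(1-y)(1-\phi(x)\phi(y))}.
\end{equation}

We recall two facts about Pfaffians. The first is the minor summation formula \cite{IW}. If $L$ has an even number of rows and $\Omega$ is skew-symmetric, then $\sum_J\pf(\Omega_J)\det(L^J)=\pf(L\Omega L^{\intercal})$, where $L^J$ runs over the maximal square submatrices of $L$, with column set $J$.

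Second, let $X$ be skew-symmetric of order $2n+1$ with $\pf X_{[2n]}\ne0$. Then the kernel of $X$ is spanned by its \emph{cofactor vector} $\bigl((-1)^{k-1}\pf X_{[2n+1]\setminus\{k\}}\bigr)_k$, whose last entry is $\pf X_{[2n]}$. If $X$ is bordered skew-symmetrically by a last column $b$, the resulting Pfaffian is the scalar product of $b$ with the cofactor vector.

\subsection{Orthogonal polynomials}

The following facts are in \cite[Chapters 2 and 3]{Szego}. If a positive weight has moments $m_k$, monic orthogonal polynomials $\pi_j$ and squared norms $h_j$, then
\begin{equation}\label{eq.hankel}
\det[m_{i+j}]_{0\le i,j<n}=h_0\cdots h_{n-1},\qquad
\det[u\,m_{i+j}-m_{i+j+1}]_{0\le i,j<n}=h_0\cdots h_{n-1}\,\pi_n(u).
\end{equation}
Unless stated otherwise, $\pi_j$ and $h_j$ refer to the weight $w$. Set
\[
S(u)=\int\frac{w(\lambda)\,d\lambda}{u-\lambda},\qquad
\rho_n(u)=\int\frac{\pi_n(u)-\pi_n(\lambda)}{u-\lambda}\,w(\lambda)\,d\lambda .
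\]
Since $w$ is even, both $\pi_n$ and $\rho_n$ satisfy $y_{n+1}=uy_n-(h_n/h_{n-1})y_{n-1}$ for $n\ge1$, with $\pi_0=\rho_1=1$, $\pi_1=u$ and $\rho_0=0$. They have no common zero. For $n\ge1$ the function $\rho_n/\pi_n$ is odd, and it is a positive combination of functions $1/(u-\lambda_j)$ with $\lambda_j\in(-4,4)$. For $u\notin[-4,4]$,
\begin{equation}\label{eq.rem}
\pi_n(u)S(u)-\rho_n(u)=\frac1{\pi_n(u)}\int\frac{\pi_n(\lambda)^2w(\lambda)}{u-\lambda}\,d\lambda .
\end{equation}

The reason for the choice \eqref{eq.w} is that $S$ inverts the rational function
\[
\Lambda(x)=\phi(x)+2+\frac1{\phi(x)}=\frac{(1+x^2)^2}{x(1-x^2)},
\qquad\text{which satisfies}\quad
\Lambda(x)=\Lambda\Bigl(-\frac1x\Bigr)=\Lambda\Bigl(\frac{1-x}{1+x}\Bigr).
\]

\begin{lemma}\label{lem.S}
We have $S(\Lambda(x))=x$ for $x$ near $0$, and $S(4)=\sqrt2-1$.
\end{lemma}
\begin{proof}
The weight $w$ is a semicircle on $[-4,4]$ minus semicircles on $[0,4]$ and $[-4,0]$. With $r_\pm=\sqrt{1\pm4/u}$, their Stieltjes transforms for $|u|>4$ are $\frac u4(1-r_+r_-)$, $\frac14(u-2-ur_-)$ and $\frac14(u+2-ur_+)$. Hence
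\[
S(u)=-\tfrac u4(1-r_+)(1-r_-).
\]
Letting $u\downarrow4$ gives $S(4)$. For $u=\Lambda(x)$ we have $r_\pm=(1\pm2x-x^2)/(1+x^2)$, and substitution gives $S(u)=x$.
\end{proof}

The same decomposition into semicircles gives the moments $\nu_k$ stated above. Lemma~\ref{lem.S} and \eqref{eq.rem} imply that
\begin{equation}\label{eq.R}
R_n(x):=x\,\pi_n(\Lambda(x))-\rho_n(\Lambda(x))=h_nx^{n+1}+O(x^{n+2})\qquad(x\to0).
\end{equation}

\section{From Pfaffians to orthogonal polynomials}\label{sec.op}

\subsection{A Toeplitz factorization}

For $k\in\mathbb Z$, the quotient $\chi_k=(z^k-z^{-k})/(z-z^{-1})$ is a polynomial in $\lambda=z+2+z^{-1}$. To a weight $W$ we attach the skew-symmetric Toeplitz matrix $T(W)=\bigl[\int\chi_{j-i}W\,d\lambda\bigr]_{i,j\ge1}$. For real $s$ let
\[
w_s(\lambda)=w(\lambda)+\frac{s^2}{\pi}\sqrt{\frac{\lambda}{4-\lambda}}\;\mathbf 1_{(0,4)}(\lambda).
\]
Its moments are the numbers $m_k$ of Theorem~\ref{thm.hankel}. Let $\Sigma=[\operatorname{sgn}(j-i)]_{i,j\ge1}$.

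\begin{lemma}\label{lem.fact}
We have $A+4s^2G\Sigma G^{\intercal}=2\,G\,T(w_s)\,G^{\intercal}$. The same holds for the leading principal submatrices of any order.
\end{lemma}
\begin{proof}
Put $\tau_k=\int\chi_kw\,d\lambda$ and $\tau(X)=\sum_{k\ge1}\tau_kX^k$. Since $\sum_{k\ge1}\chi_kX^k=(X+2+X^{-1}-\lambda)^{-1}$, Lemma~\ref{lem.S} gives $\tau(\phi(x))=x$. Also
\[
\sum_{i,j\ge0}\tau_{j-i}X^iY^j=\frac{\tau(Y)-\tau(X)}{1-XY}.
\]
Substituting $X=\phi(x)$, $Y=\phi(y)$ and comparing with \eqref{eq.G} and \eqref{eq.A}, we get $A=2GT(w)G^{\intercal}$. Next, putting $\lambda=2+2\cos\theta$,
\[
\frac1\pi\int_0^4\chi_k\sqrt{\frac{\lambda}{4-\lambda}}\,d\lambda=\frac2\pi\int_0^\pi\sin k\theta\,\cot\frac\theta2\,d\theta=2\qquad(k\ge1).
\]
So $T(w_s)=T(w)+2s^2\Sigma$. Truncation is allowed because $G$ is lower triangular.
\end{proof}

The first assertion of the next lemma is Gordon's reduction \cite{Gordon} (see also \cite[Lemma 18]{Kra}), written in terms of orthogonal polynomials.

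\begin{lemma}\label{lem.gordon}
Let $W$ be a positive weight with monic orthogonal polynomials $\pi_j$ and squared norms $h_j$. Then $\pf T(W)_{[2n]}=h_0\cdots h_{n-1}$. The kernel of $T(W)_{[2n+1]}$ is spanned by the vector $e$ defined by $\sum_ke_kz^{k-1}=z^n\pi_n(z+2+z^{-1})$.
\end{lemma}
\begin{proof}
On Laurent polynomials in $z$, consider the skew-symmetric form
\[
\langle f,g\rangle=\int\frac{f(z^{-1})g(z)-f(z)g(z^{-1})}{z-z^{-1}}\,W(\lambda)\,d\lambda .
\]
Its Gram matrix on $N$ consecutive powers of $z$ is $T(W)_{[N]}$. If $p,q$ are polynomials in $\lambda$, then $\langle p,q\rangle=\langle zp,zq\rangle=0$ and $\langle p,zq\rangle=\int pqW\,d\lambda$. So the Gram matrix of $\pi_0,z\pi_0,\pi_1,z\pi_1,\dots$ is block diagonal, with blocks of Pfaffian $h_0,h_1,\dots$.

This list arises from $1,z,z^{-1},z^2,z^{-2},\dots$ by a unitriangular change of basis. Sorting the first $2n$ monomials is an even permutation, since $z^{-j}$ moves past $2j$ others. This gives the Pfaffian. Finally, $\pi_n$ pairs to zero with the first $2n+1$ members of the list, and these span $z^{-n},\dots,z^n$.
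\end{proof}

\subsection{Proof of Theorem~\ref{thm.hankel} and Corollary~\ref{cor.factor}}

\begin{proof}[Proof of Theorem~\ref{thm.hankel}]
We may take $s$ real. Call $\{2k-1,2k\}$ a doublet. For $J\subset[2N]$ let $\sigma(J)$ be the number of doublets that meet $J$ in exactly one element. By Theorem~\ref{thm.lee}(1) and the Lindstr\"om--Gessel--Viennot lemma,
\[
Z_N(s)=\sum_{|J|=N}s^{\sigma(J)}\det L^J .
\]
Let $\Omega$ be skew-symmetric of order $2N$, where for $\ell<\ell'$ the entry $\Omega_{\ell,\ell'}$ is $1$ if $\{\ell,\ell'\}$ is a doublet and $s^2$ otherwise. If $N$ is odd, add a last index $*$ with $\Omega_{\ell,*}=s$, adjoin $*$ to every $J$, and replace $L$ by $L\oplus(1)$.

We claim that $\pf\Omega_J=s^{\sigma(J)}$. If $J$ contains a doublet, subtract row and column $2k$ from row and column $2k-1$. The only nonzero entry left in row $2k-1$ is a $1$ in column $2k$, so deleting the doublet does not change the Pfaffian. If $J$ contains no doublet, the claim follows by scaling from $\pf\Sigma_{[2r]}=1$.

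Now apply the minor summation formula. Write $T=T(w_s)_{[N]}$, abbreviate $G_{[N]}$ to $G$, and let $\mathbf1$ be the all-ones vector. By Theorem~\ref{thm.lee} and Lemma~\ref{lem.fact},
\[
Z_{2n}(s)=\pf(2GTG^{\intercal})=2^n\pf T,\qquad
Z_{2n+1}(s)=\pf\begin{bmatrix}2GTG^{\intercal}&2sG\mathbf1\\-2s(G\mathbf1)^{\intercal}&0\end{bmatrix}
=2^{n+1}s\,\pf\begin{bmatrix}T&\mathbf1\\-\mathbf1^{\intercal}&0\end{bmatrix}.
\]
Use Lemma~\ref{lem.gordon} with $W=w_s$, and let $h_j,\pi_j$ refer to $w_s$ for the moment. In the even case $\pf T=h_0\cdots h_{n-1}$. In the odd case $e_{2n+1}=1$, so the cofactor vector of $T$ is $h_0\cdots h_{n-1}\,e$, and the last Pfaffian equals $h_0\cdots h_{n-1}\pi_n(4)$. The theorem follows from \eqref{eq.hankel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.factor}]
Setting $s=0$ gives
\begin{equation}\label{eq.O}
|O(2n)|=2^n\det[\nu_{i+j}]_{0\le i,j<n}=2^nh_0\cdots h_{n-1}.
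\end{equation}
The odd moments vanish, so the matrix splits into two blocks according to the parity of the indices. Their determinants are $o_{n-1}$ and $o_n$, which proves (1).

Each determinant in Theorem~\ref{thm.hankel} has the form $\det(H+s^2H')$, where $H$ and $H'$ are moment matrices of positive weights. Both are positive definite, which proves (2).
\end{proof}

\subsection{Proof of Theorems~\ref{thm.rec} and \ref{thm.near}}

Define
\begin{equation}\label{eq.p}
p_n(t)=\phi(t)^n\Bigl[\pi_n(\Lambda(t))-\frac{1+t}{1-t}\,\rho_n(\Lambda(t))\Bigr].
\end{equation}

\begin{lemma}\label{lem.p}
The functions \eqref{eq.p} are the $p_n$ of Theorem~\ref{thm.rec}. Each is a palindromic polynomial of degree $2n$, with $p_n(0)=p_n(-1)=1$ and $p_n(1)=h_n$. For $n\ge1$ we have $p_n'(0)=2n-1$.
\end{lemma}
\begin{proof}
Direct calculation gives $p_0=1$ and $p_1=1+t+t^2$. Since $\phi\Lambda=(1+t^2)^2/(1-t)^2$, the recurrence for $\pi_n$ and $\rho_n$ gives \eqref{eq.rec} with the coefficient $h_n/h_{n-1}$. So the only possible finite pole of $p_n$ is $t=1$.

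Put $x=(1-t)/(1+t)$. Then $\Lambda(t)=\Lambda(x)$ and $\phi(t)=t/x$, so
\begin{equation}\label{eq.pR}
p_n(t)=t^nx^{-n-1}R_n(x).
\end{equation}
By \eqref{eq.R}, this tends to $h_n$ as $t\to1$. Thus $p_n$ is a polynomial and \eqref{eq.rec} holds as stated. The remaining assertions follow from \eqref{eq.rec} by induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.rec} and \ref{thm.near}]
Let $c_k=(-1)^{k-1}[t^{k-1}]p_n(t)$ and $c(y)=\sum_{k=1}^{2n+1}c_ky^{-k}=y^{-1}p_n(-1/y)$. In what follows $\phi$ and $\Lambda$ are evaluated at $y$. Using $\phi(-1/y)=1/\phi$ and $\Lambda(-1/y)=\Lambda$, we obtain
\[
c(y)=\phi^{-n-1}\Bigl[\frac{1+y}{1-y}\pi_n(\Lambda)+\rho_n(\Lambda)\Bigr]
=(1-y)\,\phi'\,\phi^{-n-1}\pi_n(\Lambda)-\phi^{-n-1}R_n(y),
\]
because $y+\frac{1+y}{1-y}=(1-y)\phi'$. By \eqref{eq.R}, the last term is regular at $y=0$. Hence \eqref{eq.G} and the substitution $z=\phi(y)$ give, for $1\le k\le2n+1$,
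\[
\sum_\ell g_{\ell,k}c_\ell=\operatorname*{Res}_{y=0}\frac{c(y)\phi^{k-1}}{1-y}
=\operatorname*{Res}_{z=0}z^{k-n-2}\pi_n(z+2+z^{-1})=e_k ,
\]
where $e$ is the vector of Lemma~\ref{lem.gordon} for $W=w$.

So $G_{[2n+1]}^{\intercal}c=e$, and Lemmas~\ref{lem.fact} and \ref{lem.gordon} give $A_{[2n+1]}c=0$. We have $c_{2n+1}=1$, and $\pf A_{[2n]}=|O(2n)|>0$ by \eqref{eq.O}. Therefore the cofactor vector of $A_{[2n+1]}$ is $|O(2n)|\,c$. By Theorem~\ref{thm.lee}(2), this says that $P_n=|O(2n)|\,p_n$. The formula for $|O(2n+2)|$ follows from \eqref{eq.O} and $p_n(1)=h_n$. Finally, Theorem~\ref{thm.lee}(3) gives $|D^\pm(2n+1;k)|=2|O(2n)|\,e_k$.
\end{proof}

\section{Zeros and log-concavity}\label{sec.zeros}

\subsection{Location of the zeros}

\begin{proposition}\label{prop.zeros}
If $p_n(t)=0$, then $t\notin\mathbb R$, $\Re t<0$ and $|t-t^{-1}|<2$.
\end{proposition}
\begin{proof}
The coefficients of $p_n$ are nonnegative and $p_n(0)=p_n(-1)=1$. So $t\notin[0,\infty)$ and $t\ne-1$. Put
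\[
x=\frac{1-t}{1+t},\qquad \omega=\frac{t^{-1}-t}2,\qquad u=\Lambda(t)=2(\omega+\omega^{-1}).
\]
By \eqref{eq.pR}, $x\pi_n(u)=\rho_n(u)$. As $\pi_n$ and $\rho_n$ have no common zero,
\begin{equation}\label{eq.zero}
x=\rho_n(u)/\pi_n(u).
\end{equation}

Suppose that $t<0$. Then $|x|>1$, and $u$ is real with $|u|\ge4$. For $v>4$, formula \eqref{eq.rem} gives $0<\rho_n(v)/\pi_n(v)<S(v)<S(4)=\sqrt2-1$. By oddness and continuity, $|\rho_n(u)/\pi_n(u)|\le\sqrt2-1$, which contradicts \eqref{eq.zero}. So $t$ is not real.

Both $\Im x$ and $\Im\omega$ have sign opposite to $\Im t$. By \eqref{eq.zero} and the partial fraction expansion of $\rho_n/\pi_n$, the number $\Im u$ is nonzero and has sign opposite to $\Im x$. Since $\Im u=2(1-|\omega|^{-2})\Im\omega$, we conclude that $|\omega|<1$. This also excludes $\Re t=0$.

It remains to exclude the set $U=\{t:\Re t>0,\ |\omega|<1\}$. The map $t\mapsto\omega$ sends the right half-plane conformally onto $\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge1\}$. So $U$ is connected, and it contains $1$. On $U$ the function $\Lambda$ avoids $[-4,4]$. The identity $S(\Lambda(t))=(1-t)/(1+t)$ holds near $t=1$ by Lemma~\ref{lem.S}, hence throughout $U$. At a zero in $U$, the left side of \eqref{eq.rem} would therefore vanish. But the integral on the right has nonzero imaginary part, because $\Im u\ne0$.
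\end{proof}

\subsection{Products of log-concave factors}

Call a polynomial $\sum_{k=0}^dc_kt^k$ \emph{strict} if its coefficients are positive and $c_k^2>c_{k-1}c_{k+1}$ for $0<k<d$. A product of strict polynomials is strict (compare \cite[Proposition 2]{Stanley}). Indeed, if $c$ is the convolution of $a$ and $b$, the Cauchy--Binet formula gives
\[
c_k^2-c_{k-1}c_{k+1}=\sum_{i\le j}(a_ia_j-a_{i-1}a_{j+1})(b_{k-i}b_{k-j}-b_{k+1-i}b_{k-1-j}).
\]
All terms are nonnegative, and some term with $i=j$ is positive.

The real factors of $p_n$ need not be log-concave. For instance, $p_3$ has a factor $1+\xi t+t^2$ with $0<\xi<1$. The next lemma allows us to absorb such factors into others.

\begin{lemma}\label{lem.pair}
Let $F=1+Bt+(2B-2+\epsilon)t^2+Bt^3+t^4$, where $B\ge4$ and $0\le\epsilon\le1$. If $0<\beta\le2$ and $0\le\mu\le\beta^2/2$, then both
\[
(1+\beta t+t^2)F\qquad\text{and}\qquad\bigl(1+\beta t+(2+\mu)t^2+\beta t^3+t^4\bigr)F
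\]
are strict.
\end{lemma}
\begin{proof}
Both products are palindromic, with $c_0=1$ and $c_1=B+\beta$. For the first,
\[
c_2=B(2+\beta)-1+\epsilon,\qquad c_3=2B+\beta(2B-2+\epsilon)\le2B(1+\beta).
\]
Then $c_1^2>B(2+\beta)\ge c_2$ and $c_3-c_2=1-\epsilon+\beta(B-2+\epsilon)>0$. Also
\[
(c_2^2-c_1c_3)/B\ge B(2+\beta)^2-2(2+\beta)-2(B+\beta)(1+\beta)=(B-2)(2+2\beta+\beta^2)>0.
\]

For the second, put $X=3+2\beta+\mu$ and $Y=2+\beta$. Then
\[
c_2=BY+\epsilon+\mu,\qquad c_3=BX-\beta(1-\epsilon),\qquad c_4=2B(Y+\mu)-2(1-\epsilon)-\mu(2-\epsilon).
\]
Using $B\ge4$ and $\mu\le\beta^2/2\le\beta\le2$, we find
\begin{align*}
c_1^2-c_2&\ge B^2-2B-1+\beta^2-\mu>0,\\
(c_2^2-c_1c_3)/B&\ge BY^2-(B+\beta)X=B(1+2\beta+\beta^2-\mu)-\beta X\ge4+5\beta-\beta^2>0,\\
(c_3^2-c_2c_4)/B&\ge BX^2-2\beta X-2(BY+1+\mu)(Y+\mu)\\
&=B(1+4\beta+2\beta^2+2\mu+2\beta\mu+\mu^2)-(4+8\beta+4\beta^2+6\mu+4\beta\mu+2\mu^2)>0,\\
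c_4-c_3&\ge(B-2)(1+\mu)>0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm.shape}}

The statement about zeros is Proposition~\ref{prop.zeros}. Let $n\ge2$. Pairing each zero $t$ with $1/t$, write
\[
p_n(t)=\prod_{j=1}^n(1+\xi_jt+t^2).
\]
The multiset $\{\xi_j\}$ is closed under conjugation, and $\sum_j\xi_j=2n-1$ by Lemma~\ref{lem.p}.

Let $\xi$ be one of the $\xi_j$, and put $a=\Re\xi$ and $q=|\xi|^2$. We have $\xi=-(t+t^{-1})$ for a zero $t$. Proposition~\ref{prop.zeros} therefore shows that $a>0$, that $\xi<2$ if $\xi$ is real, and that $|\xi^2-4|<4$. The last inequality reads
\begin{equation}\label{eq.lem}
q^2+8q<16a^2 .
\end{equation}
It gives $q<2a^2$. Since $q\ge a^2$, it also gives $a^2<8$, so $a<3$.

Call $\xi$ \emph{small} if $a\le1$, \emph{medium} if $1<a<2$, and \emph{large} if $a\ge2$. Let $f$ and $g$ be the numbers of small and large $\xi_j$. In the identity
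\[
\sum_{j=1}^n(\Re\xi_j-2)=-1,
\]
a small term is at most $-1$, a medium term is negative, and a large term is less than $1$. If $f>g$, the identity forces $f=1$ and the absence of medium and large terms, so that $n=1$. Hence $f\le g$.

Large $\xi_j$ are not real, so they form $g/2$ conjugate pairs. Each pair contributes a factor
\[
1+Bt+(2+q)t^2+Bt^3+t^4,\qquad B=2a\ge4 .
\]
Here $q+4\ge a^2+4\ge2B$, while \eqref{eq.lem} gives $(q+4)^2<4B^2+16\le(2B+1)^2$. So this factor has the form $F$ of Lemma~\ref{lem.pair}.

Group the small $\xi_j$ into conjugate pairs, pairs of real numbers, and at most one single real number. A pair $\xi,\xi'$ contributes $1+\beta t+(2+\mu)t^2+\beta t^3+t^4$, where $\beta=\xi+\xi'\in(0,2]$ and $\mu=\xi\xi'\in(0,\beta^2/2]$. As $g$ is even, the number of groups is $\lceil f/2\rceil\le g/2$. We can therefore match each group with its own large pair. By Lemma~\ref{lem.pair}, each matched product is strict.

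Every remaining $\xi$ has $a>1$. If it is real, then $1+\xi t+t^2$ is strict. Otherwise it combines with $\bar\xi$ to give $1+2at+(2+q)t^2+2at^3+t^4$. This is strict because $4a^2>2+2a^2>2+q$ and $2+q\ge2+a^2>2a$.

Thus $p_n$ is a product of strict polynomials, and so it is strict. The final assertion follows because $p_n$ is palindromic.\qed

\section{Asymptotic behavior}\label{sec.asym}

\subsection{A Szeg\H{o} limit theorem}

Let $V(\theta)=\sum_kV_ke^{ik\theta}$ be real and even, with
\begin{equation}\label{eq.reg}
\sum_{k\ge1}|V_k|<\infty\qquad\text{and}\qquad E:=\frac12\sum_{k\ge1}kV_k^2<\infty .
\end{equation}
Consider the measures $\frac2\pi\sin^2\theta\,e^Vd\theta$ and $\frac1\pi(1+\cos\theta)e^Vd\theta$ on $[0,\pi]$, in the variable $y=2\cos\theta$. Let $H_n$ and $\tilde H_n$ be their Hankel determinants of order $n$, and let $Q_n$ and $\tilde Q_n$ be their monic orthogonal polynomials. Results like the following are well known (see for example \cite{BE}). We include a derivation under the hypothesis \eqref{eq.reg}, since our weights have a cusp.

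\begin{lemma}\label{lem.szego}
With all sums taken over $k\ge1$,
\[
H_n\sim e^{nV_0+E-\sum V_{2k}},\qquad \tilde H_n\sim e^{nV_0+E+\sum V_{2k-1}},\qquad Q_n(2)\sim n\,e^{-\sum V_k}.
\]
\end{lemma}
\begin{proof}
Let $\Phi_m$ be the monic orthogonal polynomials on the unit circle for $e^Vd\theta/2\pi$, with squared norms $\kappa_m$, and put $\Phi_m^*(z)=z^m\Phi_m(1/z)$. We use the following facts from \cite[Section 1.5, Section 5.2 and Chapter 6]{Simon}.
\begin{itemize}
\item There are real $\alpha_m$ with $\Phi^*_{m+1}=\Phi_m^*-\alpha_mz\Phi_m$, $\kappa_{m+1}=(1-\alpha_m^2)\kappa_m$ and $\langle z\Phi_m,\Phi_m^*\rangle=\alpha_m\kappa_m$.
\item By Baxter's theorem, $\Phi_m^*(z)\to\exp(-\sum_{k\ge1}V_kz^k)$ uniformly on $|z|\le1$.
\item By the strong Szeg\H{o} theorem, $\Delta_m:=\kappa_0\cdots\kappa_{m-1}\sim e^{mV_0+2E}$.
\end{itemize}
Both $z\Phi_m$ and $\Phi_m^*$ are orthogonal to $z,\dots,z^m$. Hence, with $y=z+z^{-1}$,
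\[
z\Phi_{2j+1}-\Phi^*_{2j+1}=z^j(z^2-1)Q_j(y),\qquad z\Phi_{2j}+\Phi^*_{2j}=z^j(z+1)\tilde Q_j(y).
\]
So $Q_j$ and $\tilde Q_j$ have squared norms $\kappa_{2j+1}(1-\alpha_{2j+1})$ and $\kappa_{2j}(1+\alpha_{2j})$. Since $\Phi_m^*(\pm1)=\prod_{i<m}(1-(\pm1)^{i+1}\alpha_i)$, multiplying these norms gives
\[
H_n^2=\Delta_{2n}\,\Phi^*_{2n}(1)\,\Phi^*_{2n}(-1),\qquad
\tilde H_n^2=\Delta_{2n}\,\Phi^*_{2n}(-1)/\Phi^*_{2n}(1).
\]
The first two formulas follow.

Letting $z\to1$ in the expression for $Q_n$ gives $Q_n(2)=(n+1)\Phi^*_{2n+1}(1)-(\Phi^*_{2n+1})'(1)$. Bernstein's inequality, applied to $\Phi_m^*-\Phi_{m_0}^*$ with $m_0$ large and fixed, shows that $(\Phi_m^*)'(1)=o(m)$. This proves the third formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.asym}}

Put $\lambda=2y=4c$ with $c=\cos\theta$, and let $c_+=\max(c,0)$. Define
\[
f=1-\sqrt{\frac{|c|}{1+|c|}},\qquad f_s=(1-c)f+s^2\sqrt{\frac{c_+}{1+c_+}} .
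\]
Then $w\,d\lambda=\frac4\pi\sin^2\theta\,f\,d\theta$ and $w_s\,d\lambda=\frac4\pi(1+c)f_s\,d\theta$. The functions $f$ and $f_s$ (for $s>0$) are positive. Their logarithms are absolutely continuous, with derivative $O(|c|^{-1/2})$, which lies in $L^{3/2}$. The Hausdorff--Young inequality gives $\sum|kV_k|^3<\infty$ for each logarithm, and \eqref{eq.reg} follows from H\"older's inequality.

First take $V=\log f_s$. By Theorem~\ref{thm.hankel}, $Z_{2n}(s)=2^{n^2+2n}\tilde H_n$ and $Z_{2n+1}(s)=2^{n^2+3n+1}sH_n$. Lemma~\ref{lem.szego} now gives the last assertion of the theorem, with
\begin{equation}\label{eq.gamma}
\gamma(s)=2^{3/4}\exp\Bigl(\frac1{2\pi}\int_0^\pi\log f_s\,d\theta\Bigr).
\end{equation}

From now on $V=\log f$. By \eqref{eq.O} and Theorem~\ref{thm.near},
\begin{equation}\label{eq.OD}
|O(2n)|=2^{n^2+n}H_n,\qquad |D(2n+1)|=2^{n+1}|O(2n)|\,Q_n(2).
\end{equation}
It remains to compute $V_0$, $\sum V_k$ and $E$. We have $V=-\frac12U_1-U_2$, where
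\[
U_1=\log(1+|c|),\qquad U_2=\log\bigl(\sqrt{|c|}+\sqrt{1+|c|}\bigr)=\log\bigl|1+\sqrt{1+e^{2i\theta}}\bigr| .
\]
Let $B_m=4^{-m}\binom{2m}m$ and $I_m=\int_0^1r^{2m}(1+r^2)^{-1}dr$. We use the classical series
\begin{equation}\label{eq.series}
\sum_{m\ge1}\frac{B_m}{m}X^m=-2\log\frac{1+\sqrt{1-X}}2,\qquad
\log\cos u=-\log2+\sum_{k\ge1}\frac{(-1)^{k-1}}k\cos2ku .
\end{equation}
They give the Fourier series of $U_2$ and the mean $4K/\pi-\log2$ of $U_1$.

After integration by parts, the coefficient of $\cos2m\theta$ in $U_1$ is $2J_m/(\pi m)$, where $J_m=\int_0^{\pi/2}\tan\frac\theta2\,\sin2m\theta\,d\theta$. We have $J_1=2-\pi/2$ and $J_m-J_{m-1}=2(-1)^{m-1}/(2m-1)$ for $m\ge2$. Hence $J_m=2(-1)^{m-1}I_m$. Altogether, the $V_k$ with odd $k$ vanish, and
\[
V_0=-\frac{2K}\pi-\frac{\log2}2,\qquad V_{2m}=\frac{(-1)^m}m\Bigl(\frac{I_m}\pi+\frac{B_m}4\Bigr)\quad(m\ge1).
\]
Since $V(0)=\log(1-1/\sqrt2)$,
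\begin{equation}\label{eq.sumV}
-\sum_{k\ge1}V_k=\frac{V_0-V(0)}2=\frac12\log(1+\sqrt2)-\frac K\pi .
\end{equation}

To find $E=\sum_{m\ge1}mV_{2m}^2$ we need three sums. First, $B_m=\frac2\pi\int_0^{\pi/2}\sin^{2m}\theta\,d\theta$, so \eqref{eq.series} gives
\[
\sum_{m\ge1}\frac{B_m^2}m=-\frac4\pi\int_0^{\pi/2}\log\frac{1+\cos\theta}2\,d\theta=4\log2-\frac{8K}\pi .
\]
Second, substitute $r=\tan a$ and $r=\tan b$ in the two copies of $I_m$, and integrate the series for $\log\cos$ term by term:
\[
\sum_{m\ge1}\frac{I_m^2}m=-\int_0^{\pi/4}\!\!\int_0^{\pi/4}\log\frac{\cos(a+b)\cos(a-b)}{\cos^2a\,\cos^2b}\,da\,db
=\frac{\pi K}2-\frac{\pi^2}8\log2-\frac7{16}\zeta(3).
\]
Third, the integrable function $\Re(1+e^{2i\theta})^{-1/2}$ has Fourier series $\sum_{m\ge0}(-1)^mB_m\cos2m\theta$. For $|\theta|<\pi/2$ it equals $\cos\frac\theta2/\sqrt{2\cos\theta}$. Integrate it against the uniformly convergent Fourier series of $U_1$, and substitute $\cos\theta=\cos^2\psi$. This gives
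\[
\frac{4K}\pi-\log2-\frac2\pi\sum_{m\ge1}\frac{I_mB_m}m=\frac2\pi\int_0^{\pi/2}\log(1+\cos^2\psi)\,d\psi=2\log\frac{1+\sqrt2}2 .
\]
Combining the three sums,
\[
E=\frac1{\pi^2}\sum\frac{I_m^2}m+\frac1{2\pi}\sum\frac{I_mB_m}m+\frac1{16}\sum\frac{B_m^2}m
=\frac K\pi+\frac38\log2-\frac12\log(1+\sqrt2)-\frac{7\zeta(3)}{16\pi^2}.
\]
Together with \eqref{eq.sumV}, this shows that $E-\sum_{k\ge1}V_{2k}=\log C$. Lemma~\ref{lem.szego} and \eqref{eq.OD} now give
\[
|O(2n)|\sim C\,2^{n^2+n/2}e^{-2Kn/\pi},\qquad
|D(2n+1)|\sim2^{n+1}n\sqrt{1+\sqrt2}\;e^{-K/\pi}\,|O(2n)|.
\]
These are the first two assertions of the theorem.\qed

\section{Open problems}\label{sec.open}

Give each off-diagonally symmetric ASM of order $2n+2$ the weight $x^j$, where $j$ is the number of its entries $-1$ above the diagonal, and sort these matrices by the position of the $1$ in the first row. Kumari's theorem \cite{Kum} shows that the resulting sequence is symmetric for every $x$. For $x=2$ it is proportional to the sequence in Theorem~\ref{thm.shape}. Is it log-concave for every $x\ge0$? Our argument relies on the domino model and does not answer this.

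It would also be interesting to find a family of tilings counted by $o_n$ that explains the factorization in Corollary~\ref{cor.factor} bijectively.

\begin{thebibliography}{99}
\bibitem{BE} E. L. Basor and T. Ehrhardt, Asymptotic formulas for determinants of a sum of finite Toeplitz and Hankel matrices, \emph{Math. Nachr.} 228 (2001), 5--45.
\bibitem{BFK} R. E. Behrend, I. Fischer and C. Koutschan, Diagonally symmetric alternating sign matrices, arXiv:2309.08446.
\bibitem{BK} R. A. Brualdi and S. Kirkland, Aztec diamonds and digraphs, and Hankel determinants of Schr\"oder numbers, \emph{J. Combin. Theory Ser. B} 94 (2005), 334--351.
\bibitem{Ciucu96} M. Ciucu, Perfect matchings of cellular graphs, \emph{J. Algebraic Combin.} 5 (1996), 87--103.
\bibitem{Ciucu97} M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, \emph{J. Combin. Theory Ser. A} 77 (1997), 67--97.
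\bibitem{CP} F. Colomo and A. G. Pronko, The role of orthogonal polynomials in the six-vertex model and its combinatorial applications, arXiv:math-ph/0602033.
\bibitem{ELKP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, Alternating-sign matrices and domino tilings I, II, \emph{J. Algebraic Combin.} 1 (1992), 111--132, 219--234.
\bibitem{EF} S.-P. Eu and T.-S. Fu, A simple proof of the Aztec diamond theorem, \emph{Electron. J. Combin.} 12 (2005), R18.
\bibitem{Gordon} B. Gordon, Notes on plane partitions V, \emph{J. Combin. Theory Ser. B} 11 (1971), 157--168.
\bibitem{IW} M. Ishikawa and M. Wakayama, Minor summation formula of Pfaffians, \emph{Linear Multilinear Algebra} 39 (1995), 285--305.
\bibitem{Kra} C. Krattenthaler, Advanced determinant calculus, \emph{S\'em. Lothar. Combin.} 42 (1999), B42q.
\bibitem{Kum} N. Kumari, Off-diagonally symmetric alternating sign matrices, arXiv:2503.18685.
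\bibitem{Kup02} G. Kuperberg, Symmetry classes of alternating-sign matrices under one roof, \emph{Ann. of Math.} 156 (2002), 835--866.
\bibitem{Lee23} Y.-L. Lee, Off-diagonally symmetric domino tilings of the Aztec diamond, \emph{Electron. J. Combin.} 30(4) (2023), P4.20.
\bibitem{Lee24} Y.-L. Lee, Off-diagonally symmetric domino tilings of the Aztec diamond of odd order, arXiv:2404.09057.
\bibitem{PS} P. Paul and M. P. Saikia, Symmetric domino tilings of Aztec diamonds, arXiv:2410.23324.
\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.
\bibitem{Stanley} R. P. Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and geometry, \emph{Ann. New York Acad. Sci.} 576 (1989), 500--535.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\end{thebibliography}

\end{document}
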